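\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.5em}
\setlist[itemize]{leftmargin=2.5em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\epsilon}
\newcommand{\bro}{{\bar\rho}}
\newcommand{\bR}{{\bar R}}
\newcommand{\up}[1]{^{(#1)}}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}
\newcommand{\ttmat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
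\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title[$R=\bT$ via one Selmer group]{Explicit non-Gorenstein $R=\bT$ via one Selmer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsu, Wake, and Wang-Erickson determined when a residually reducible pseudodeformation ring of level $\ell_0\ell_1$ has dimension $3$ modulo $p$, in terms of two conditions on the splitting of primes. We give a short proof of their theorem. A single adjoint Selmer group takes the place of their system of cup product and Massey product equations. The proof also shows that the first of the two conditions always holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Summary}
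Let $p\ge5$ be a prime, let $\omega$ be the mod-$p$ cyclotomic character, and let $N=\ell_0\ell_1$ be a product of two primes such that
\begin{itemize}
\item $\ell_0\equiv1\pmod p$ and $\ell_1\not\equiv0,\pm1\pmod p$,
\item $\ell_1$ is a $p$th power modulo $\ell_0$, and
\item exactly one cuspidal eigenform of weight $2$ and level $\ell_0$ is Eisenstein modulo $p$.
\end{itemize}
The level $N$ pseudodeformation ring $R$ of $\omega\oplus1$ surjects onto an Eisenstein Hecke algebra $\bT$ of rank at least $3$. Thus $R=\bT$ as soon as $\dim_{\F_p}R/pR\le3$. In the papers \cite{part1,part2}, which we call Part I and Part II, Hsu, Wake, and Wang-Erickson decide exactly when this bound holds. We reprove their criterion, starting from the definition of $R$ and using no result of either paper.

\subsection{Main results}
Let $K=\Q(\zeta_p,\ell_1^{1/p})$. The criterion involves two cyclic extensions $K'/K$ and $K''/K$ of degree $p$, defined in \cite[\S4.5]{part2} and recalled in \S\ref{subsec: fields}.

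\begin{thm}[{Theorem \ref{thm: main}; \cite[Thm.\ 1.2.1]{part2}}]
\label{thm: intro}
The inequality $\dim_{\F_p}R/pR>3$ is equivalent to the conjunction of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item every prime of $K$ above $\ell_1$ splits in $K'/K$;
\item some prime of $K$ above $\ell_0$ splits in both $K'/K$ and $K''/K$.
\end{enumerate}
If the inequality fails, then $\dim_{\F_p}R/pR=3$ and $R=\bT$.
\end{thm}

The argument gives a little more.

\begin{thm}[Proposition \ref{prop: splitting}]
Condition (i) always holds.
\end{thm}

This was observed in every example computed in \cite[\S5]{part2}. Hsu, Pozzi, Wake, and Wang-Erickson \cite{HPWW} recently derived it from an $R=\bT$ conjecture at level $\Gamma_1(N)$. The proof here is unconditional.

\subsection{An adjoint cohomology class and the rank of $R$}
The field $K$ is cut out by the nonsplit representation $\bro=\sm{\omega}{b}{0}{1}$, where $b$ is a Kummer cocycle of $\ell_1$. Let $W$ be its trace zero adjoint. This module is as simple as possible at both primes dividing $N$: it has no cohomology at $\ell_1$, and it has trivial action at $\ell_0$. The proof has three steps.

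\begin{description}
\item[Step 1] The finite-flat classes in $H^1(\Z[1/Np],W)$ form a space of dimension at most $3$, by inspection of their three matrix entries. The Greenberg--Wiles formula then forces the dimension to be $3$ and the dual Selmer group to vanish. We obtain a distinguished class $\xi$. Its top row cuts out $K'$ and $K''$, and it maps a decomposition group at $\ell_0$ onto the line spanned by a matrix $X=\sm{\alpha}{\beta}{1}{-\alpha}$. Condition (ii) says that $X^2=(\alpha^2+\beta)\cdot 1$ is zero.
\item[Step 2] Since the dual Selmer group vanishes, $(1+\ep\xi)\bro$ has a finite-flat lift modulo $\ep^3$. For any such lift, the Steinberg relation at $\ell_0$ reads $\ep^2X^2=0$. So (ii) gives a surjection from $R$ onto $\F_p[\ep]/(\ep^3)$.
\item[Step 3] Conversely, four matrix entries of the universal Steinberg relations at $\ell_0$ show that the maximal ideal of $R/pR$ has square zero when $X^2\neq0$.
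\end{description}

\subsection{Comparison with the Massey product equations}
The original proof occupies \S\S3--8 of Part I together with \S4.5 of Part II. It builds a second-order deformation in a generalized matrix algebra, one coordinate at a time. This requires solving four coupled cochain equations, correcting the solutions at $p$ and $\ell_0$, and proving that $\alpha^2+\beta$ is independent of the choices made. Here the dimension count of Step 1 solves all the equations at once, the second-order lift needs no correction at $\ell_0$ or $\ell_1$, and $\alpha^2+\beta=-\det X$ is visibly invariant under conjugation.

Several ingredients are borrowed. The representation $(1+\ep\xi)\bro$ appears in \cite[\S2.6]{part2} as a device for testing finite-flatness, and the adjoint action on $W$ is used in \cite[\S6]{part2} to interpret $\alpha^2+\beta$. The translation of condition (ii) in \S\ref{subsec: fields} is essentially that interpretation. Step 3 is a shortened form of the strategy of \cite[\S\S5--6]{part1}, which rests on methods of Bella\"iche--Chenevier \cite[\S1.5]{BC} and Wake--Wang-Erickson \cite{WWE3,WWE5}. Nonsplit residual representations were used to study Eisenstein congruences by Skinner--Wiles \cite{SW}, Calegari--Emerton \cite{CE}, and Deo \cite{Deo}. Lifting by means of a vanishing dual Selmer group is Ramakrishna's method \cite{Ram}; see \cite{HR} for the reducible case.

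Apart from standard facts about Galois cohomology, cyclotomic fields, and finite flat group schemes, we quote the following results. Each is stated where it is needed.
\begin{itemize}
\item The construction of $R$ (\S\ref{subsec: R}).
\item Two results at the prime level $\ell_0$: the existence of a cocycle $c$ (\S\ref{subsec: pinning}), and the cohomological form of our hypothesis on cusp forms (Lemma \ref{lem: rank}).
\item The smoothness of the local finite-flat deformation problem (Proposition \ref{prop: FL}).
\item For the assertion $R=\bT$ only, the surjection $R\to\bT$ and Ribet's level raising theorem (\S\ref{subsec: deduce}).
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec: cocycles} fixes notation and treats extensions between the characters $1$ and $\omega$. Section \ref{sec: xi} carries out Steps 1 and 2 and identifies $K'$ and $K''$. Section \ref{sec: R} carries out Step 3 and proves the main theorem.

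\section{Key Galois cocycles and their local properties}
\label{sec: cocycles}

In this section we set up the cocycles from which everything else is built, and we recall what $R$ represents.

\subsection{Assumptions, notation, and conventions}
Let $\bT$ be the Hecke algebra on weight $2$ modular forms of level $\Gamma_0(N)$, generated by the $T_q$ for primes $q\nmid N$ and the Atkin--Lehner involutions $w_{\ell_0},w_{\ell_1}$, and completed at the ideal $(p,\,T_q-q-1,\,w_{\ell_0}+1,\,w_{\ell_1}+1)$. Let $\bT_{\ell_0}$ be its analogue at level $\ell_0$.

\begin{assump}
\label{assump: main}
Throughout, $p\ge5$, $\ell_0$, and $\ell_1$ are primes with
\begin{enumerate}
\item $\ell_0\equiv1\pmod p$,
\item $\ell_1\not\equiv0,\pm1\pmod p$,
\item $\ell_1$ a $p$th power modulo $\ell_0$, and
\item $\rk_{\Z_p}\bT_{\ell_0}=2$.
\end{enumerate}
\end{assump}

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Cochains and representations are continuous, $[z]$ is the class of a cocycle $z$, and $h^i=\dim_{\F_p}H^i$. We write $A_n=\F_p[\ep]/(\ep^{n+1})$.

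A finite $\Z_p[G]$-module is \emph{finite-flat} if its restriction to a decomposition group at $p$ comes from a finite flat group scheme over $\Z_p$. This property passes to finite direct sums and to subquotients. Since $p>2$, the group scheme is unique, and exact sequences of finite-flat modules extend to exact sequences of group schemes \cite[\S3.3]{Ray}.

\subsection{Pinning data}
\label{subsec: pinning}
Fix decomposition and inertia groups $G_q\supset I_q$ for $q\mid Np$, a primitive $p$th root of unity $\zeta_p$, and roots $\ell_0^{1/p}$ and $\ell_1^{1/p}$. Restriction to $G_q$ is written $|_q$. We use the following objects.
\begin{itemize}
\item $b_0,b\in Z^1(G,\F_p(1))$ are the Kummer cocycles of $\ell_0^{1/p}$ and $\ell_1^{1/p}$.
\item $\gamma_0\in I_{\ell_0}$ and $\gamma_1\in I_{\ell_1}$ satisfy $b_0(\gamma_0)=b(\gamma_1)=1$.
\item $a_0:G\to\F_p$ is the character of $\Gal(\Q(\zeta_{\ell_0})/\Q)$ with $a_0(\gamma_0)=1$.
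\item $c\in Z^1(G,\F_p(-1))$ satisfies $[c|_p]=0$, $c|_{\ell_1}=0$, and $c(\gamma_0)=1$.
\item $\phi\in G_{\ell_0}$ is a Frobenius lift, adjusted by a power of $\gamma_0$ so that $c(\phi)=0$.
\item $\iota\in G$ is a complex conjugation fixing $\ell_1^{1/p}$, so that $b(\iota)=0$.
\end{itemize}
For the existence of $c$, note that \cite[Lem.\ 3.9]{CE} supplies a class in $H^1(G,\F_p(-1))$ that is split at $p$ and ramified exactly at $\ell_0$. Moreover $H^1(G_{\ell_1},\F_p(-1))=0$ by local duality and the Euler characteristic formula, because $\ell_1^2\not\equiv1\pmod p$.

By Assumption \ref{assump: main}(1) and (3), we have $\omega|_{\ell_0}=1$ and $b|_{\ell_0}=0$. A homomorphism from $G_{\ell_0}$ to an $\F_p$-vector space is determined by its values at $\gamma_0$ and $\phi$. Hence any such homomorphism $z$ satisfies
\begin{equation}
\label{eq: line}
z(\phi)=0\quad\Longleftrightarrow\quad z=c|_{\ell_0}\cdot z(\gamma_0).
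\end{equation}
We often use that the value of a cocycle at an element acting trivially on the coefficients depends only on its class.

\subsection{Finite-flat extensions of characters}

\begin{lem}
\label{lem: unram}
For $j\in\{-1,1,2\}$, an everywhere unramified class in $H^1(G,\F_p(j))$ is zero.
\end{lem}

\begin{proof}
Restriction to $\Q(\zeta_p)$ is injective, so it suffices that the $\omega^j$-part of the $p$-class group of $\Q(\zeta_p)$ vanish. This is Stickelberger's theorem for $j=1$ and Herbrand's theorem for $j=-1$, since $B_2=1/6$. The case $j=2$ follows from $j=-1$ by reflection. See \cite[Prop.\ 6.16, Thms.\ 6.17 and 10.9]{Wash}.
\end{proof}

\begin{lem}
\label{lem: flat}
Let $z:G\to\F_p$ be a function.
\begin{enumerate}
\item If $\sm{\omega}{0}{\omega z}{1}$ is a finite-flat representation, then $[z]=z(\gamma_0)[c]$ in $H^1(G,\F_p(-1))$.
\item If $\omega(1+\ep z):G\to A_1^\times$ is a finite-flat character, then $z\in\F_pa_0$.
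\item If $\sm{\omega}{z}{0}{1}$ is a finite-flat representation, then $[z]\in\F_p[b_0]+\F_p[b]$ in $H^1(G,\F_p(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The connected--\'etale sequence splits the extension at $p$. Thus $[z]-z(\gamma_0)[c]$ is split at $p$ and $\ell_1$ and is unramified at $\ell_0$. It vanishes by Lemma \ref{lem: unram}.

(2) The Cartier dual is an extension of $\Z/p\Z$ by itself over $\Z_p$, hence is \'etale. So the homomorphism $z$ is unramified at $p$. As $p\nmid\ell_1-1$, the claim follows from the Kronecker--Weber theorem.

(3) The class $[z]$ is the Kummer class of some $p^k\ell_0^i\ell_1^j$. At $p$ it comes from a $\mu_p$-torsor over $\Z_p$, that is, from a unit. Hence $p\mid k$.
\end{proof}

Assumption \ref{assump: main}(4) enters our Galois-theoretic arguments only through the next lemma.

\begin{lem}
\label{lem: rank}
We have $a_0(\phi)\ne0$ and $b_0(\phi)\ne0$.
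\end{lem}

\begin{proof}
By \cite[Thm.\ 1.2.1]{WWE3}, the condition $\rk_{\Z_p}\bT_{\ell_0}=2$ is equivalent to $b_0\cup c\neq0$ in $H^2(\Z[1/\ell_0p],\F_p)$, and also to $a_0\cup c\ne0$ in $H^2(\Z[1/\ell_0p],\F_p(-1))$.

Let $i\in\{0,-1\}$. Since $p\ge5$, local duality gives $H^2(G_p,\F_p(i))=0$. By Poitou--Tate duality, the kernel of
\[
H^2(\Z[1/\ell_0p],\F_p(i))\to H^2(G_{\ell_0},\F_p(i))
\]
is therefore dual to the group of classes in $H^1(\Z[1/\ell_0p],\F_p(1-i))$ that split at $\ell_0$ and $p$. That group is zero by Lemma \ref{lem: unram}. So both cup products are nonzero at $\ell_0$. The cup product on $H^1(G_{\ell_0},\F_p)$ is alternating, so neither $a_0|_{\ell_0}$ nor $b_0|_{\ell_0}$ is a multiple of $c|_{\ell_0}$. Now apply \eqref{eq: line}.
\end{proof}

\subsection{The ring $R$}
\label{subsec: R}
Let $(A,\m_A)$ be a complete Noetherian local $\Z_p$-algebra with residue field $\F_p$. A \emph{Cayley--Hamilton representation} over $A$ is a homomorphism $\rho:G\to E^\times$, where $E$ is a module-finite $A$-algebra with a two-dimensional pseudorepresentation $(\tr,\det):E\to A$ such that $z^2-\tr(z)z+\det(z)=0$ for all $z\in E$. Usual representations are the case $E=M_2(A)$. Let $\kappa$ be the $p$-adic cyclotomic character.

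\begin{defn}
We say that $\rho$ has \emph{level $N$} if
\begin{enumerate}
\item $\det\rho=\kappa$ and $\tr\rho\equiv\omega+1\pmod{\m_A}$;
\item the left $G$-modules $E/\m_A^iE$ are finite-flat; and
\item for $\ell\mid N$ and $(\sigma,\tau)\in(I_\ell\times G_\ell)\cup(G_\ell\times I_\ell)$, we have
\begin{equation}
\label{eq: US}
(\rho(\sigma)-\kappa(\sigma))(\rho(\tau)-1)=0.
\end{equation}
\end{enumerate}
\end{defn}

The ring $R$ is the coefficient ring of the universal Cayley--Hamilton representation $\rho:G\to E_N^\times$ of level $N$, constructed in \cite{WWE4} and \cite[\S3]{WWE5}. (We have stated (3) in the form adopted in \cite[\S1.2.2]{part1}.) Universality means that each level $N$ representation $G\to E^\times$ over $A$ is obtained from $\rho$ by a unique pair of compatible homomorphisms $R\to A$ and $E_N\to E$ respecting $\tr$ and $\det$. By construction, $\rho(G)$ spans $E_N$ over $R$, and $R$ is topologically generated by $\tr\rho(G)$.

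\section{The class $\xi$ and the invariant $\alpha^2+\beta$}
\label{sec: xi}

We now deform the finite-flat representation
\[
\bro=\ttmat{\omega}{b}{0}{1}:G\to\GL_2(\F_p).
\]
Its kernel $G_K$ has fixed field $K$ and contains $G_{\ell_0}$. Let $W$ be the space of trace zero matrices in $M_2(\F_p)$, on which $G$ acts by conjugation through $\bro$. The trace pairing identifies the Tate dual of $W$ with $W(1)$. A \emph{lift} of $\bro$ to $A_n$ is always required to have determinant $\omega$. Thus the lifts to $A_1$ are the $(1+\ep z)\bro$ with $z\in Z^1(G,W)$.

\subsection{Local lifts at $\ell_1$ and $p$}

\begin{lem}
\label{lem: ell1}
We have $H^i(G_{\ell_1},W)=0$ for all $i$, and $H^0(G_{\ell_1},W(1))=0$. Every lift of $\bro$ to $A_n$ satisfies \eqref{eq: US} at $\ell_1$.
\end{lem}

\begin{proof}
Since $\bro(\gamma_1)=\sm{1}{1}{0}{1}$, the $I_{\ell_1}$-invariants of $W$ are $\sm{0}{*}{0}{0}\cong\F_p(1)$. Frobenius acts on $\F_p(1)$ and $\F_p(2)$ by $\ell_1\ne1$ and $\ell_1^2\neq1$. So $W$ and $W(1)$ have no $G_{\ell_1}$-invariants. Local duality gives $H^2=0$, and the Euler characteristic formula gives $H^1=0$.

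By induction on $n$, the vanishing of $H^1$ shows that every lift of $\bro|_{\ell_1}$ to $A_n$ is conjugate to $\bro|_{\ell_1}$. For the latter, the product in \eqref{eq: US} has the shape $\sm{0}{*}{0}{*}\sm{*}{*}{0}{0}=0$.
\end{proof}

At $p$ we quote the smoothness of the finite-flat deformation problem.

\begin{prop}[{\cite{FL}, \cite[Lem.\ 2.4.1 and Cor.\ 2.4.3]{CHT}}]
\label{prop: FL}
There is a subspace $\cL_p\subset H^1(G_p,W)$ of dimension $h^0(G_p,W)+1$ such that $(1+\ep z)\bro|_p$ is finite-flat exactly when $[z]\in\cL_p$. Every finite-flat lift of $\bro|_p$ to $A_1$ extends to a finite-flat lift $r$ to $A_2$, and $(1+\ep^2z)r$ is again finite-flat whenever $[z]\in\cL_p$.
\end{prop}

The determinant is not fixed in \cite{CHT}. This makes no difference: by the connected--\'etale sequence, a finite-flat deformation of $\bro|_p$ to $A_n$ has determinant $\omega$ on inertia. As $p$ is odd, it is uniquely an unramified twist of one with determinant $\omega$.

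\subsection{The Selmer group}
We impose no condition at $\ell_0$ or $\ell_1$. The Selmer group and its dual are then
\begin{align*}
\cS&=\{z\in H^1(G,W): z|_p\in\cL_p\},\\
\cS^*&=\{z\in H^1(G,W(1)): z|_p\in\cL_p^\perp,\ z|_{\ell_0}=0,\ z|_{\ell_1}=0\}.
\end{align*}

\begin{prop}
\label{prop: Selmer}
We have $\cS^*=0$, and the map
\[
\cS\to\F_p^3,\qquad[z]\mapsto\big(z_{21}(\gamma_0),\,z_{11}(\phi),\,z_{12}(\phi)\big)
\]
is an isomorphism. Moreover, $[z_{21}]=z_{21}(\gamma_0)[c]$ for all $[z]\in\cS$.
\end{prop}

\begin{proof}
The map is well defined because $G_{\ell_0}$ acts trivially on $W$. Let $[z]\in\cS$, and let $v_1,v_2$ be the standard basis of the finite-flat module $A_1^2$ given by $(1+\ep z)\bro$. Angle brackets denote $\F_p$-spans. On the subquotient $\langle v_1,\ep v_1,\ep v_2\rangle/\langle\ep v_1\rangle$, the group $G$ acts by $\sm{\omega}{0}{\omega z_{21}}{1}$. Lemma \ref{lem: flat}(1) gives the last assertion.

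Suppose that $[z]$ maps to zero. Then $[z_{21}]=0$, and after changing $z$ by a coboundary we may assume $z_{21}=0$. Now $A_1v_1$ is a submodule with character $\omega(1+\ep z_{11})$, so $z_{11}\in\F_pa_0$. Since $z_{11}(\phi)=0\ne a_0(\phi)$, we get $z_{11}=0$. Then $G$ acts on $\langle v_1,\ep v_1,v_2\rangle/\langle v_1\rangle$ by $\sm{\omega}{z_{12}}{0}{1}$, so $[z_{12}]\in\F_p[b_0]+\F_p[b]$. Since $z_{12}(\phi)=b(\phi)=0\ne b_0(\phi)$, we get $[z_{12}]\in\F_p[b]$. But $\sm{0}{-2b}{0}{0}$ is the coboundary of $\sm{1}{0}{0}{-1}\in W$. Hence $[z]=0$, so the map is injective and $\dim\cS\le3$.

By Lemma \ref{lem: ell1}, neither $W$ nor $W(1)$ has $G$-invariants. The Greenberg--Wiles formula \cite[Thm.\ 8.7.9]{NSW} therefore reads
\begin{align*}
\dim\cS-\dim\cS^*={}&\big(\dim\cL_p-h^0(G_p,W)\big)-h^0(\langle\iota\rangle,W)\\
&+\sum_{\ell\mid N}\big(h^1(G_\ell,W)-h^0(G_\ell,W)\big).
\end{align*}
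The places $p,\infty,\ell_0,\ell_1$ contribute $1$, $-1$, $6-3$, and $0$. Thus $\dim\cS=3+\dim\cS^*$, and so $\dim\cS=3$ and $\cS^*=0$.
\end{proof}

\begin{defn}
Let $\xi$ be a cocycle whose class in $\cS$ maps to $(1,0,0)$. As $H^1(\langle\iota\rangle,W)=0$, we may and do take $\xi(\iota)=0$. Define $\eta$, $X$, and $\alpha,\beta\in\F_p$ by
\[
\eta=(1+\ep\xi)\bro:G\to\GL_2(A_1),\qquad X=\xi(\gamma_0)=\ttmat{\alpha}{\beta}{1}{-\alpha}.
\]
\end{defn}

Since $[\xi_{21}]=[c]$, all entries of $\xi(\phi)$ vanish. Using \eqref{eq: line}, we find
\begin{equation}
\label{eq: xi local}
\xi|_{\ell_0}=c|_{\ell_0}\cdot X,\qquad X^2=(\alpha^2+\beta)\cdot1.
\end{equation}

\subsection{Lifting to second order}

\begin{prop}
\label{prop: lift}
The representation $\eta$ has level $N$, and it extends to a finite-flat lift $\tilde\eta:G\to\GL_2(A_2)$. If $\alpha^2+\beta=0$, then $\tilde\eta$ has level $N$.
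\end{prop}

\begin{proof}
The Poitou--Tate sequence \cite[Thm.\ 8.6.10]{NSW} gives an exact sequence
\[
H^1(G,W)\to H^1(G_p,W)/\cL_p\to(\cS^*)^\vee\to H^2(G,W)\to\bigoplus_{q\mid Np}H^2(G_q,W).
\]
As $\cS^*=0$, the first map is surjective and the last is injective.

The obstruction to lifting $\eta$ to $A_2$ lies in $H^2(G,W)$, so it can be tested locally. It vanishes at $\ell_1$ by Lemma \ref{lem: ell1}. At $p$, Proposition \ref{prop: FL} provides a finite-flat lift $r$ of $\eta|_p$. At $\ell_0$, a lift is given by
\[
g\mapsto1+\ep c(g)X+\tfrac12\ep^2c(g)^2X^2.
\]
Hence $\eta$ has a global lift $\eta'$. Write $\eta'|_p=(1+\ep^2z_p)r$ with $z_p\in Z^1(G_p,W)$, and choose $z\in Z^1(G,W)$ with $[z_p-z|_p]\in\cL_p$. Then $\tilde\eta=(1-\ep^2z)\eta'$ is finite-flat.

Relation \eqref{eq: US} holds at $\ell_1$ for $\eta$ and $\tilde\eta$ by Lemma \ref{lem: ell1}. For $\sigma,\tau\in G_{\ell_0}$, equation \eqref{eq: xi local} gives
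\[
(\tilde\eta(\sigma)-1)(\tilde\eta(\tau)-1)=\ep^2c(\sigma)c(\tau)(\alpha^2+\beta)\cdot1.
\]
This vanishes modulo $\ep^2$, and it vanishes outright if $\alpha^2+\beta=0$.
\end{proof}

\subsection{The extensions $K'/K$ and $K''/K$}
\label{subsec: fields}
We check that the fields of Part II are the ones cut out by the top row of $\xi$. Let $E_2$ be the algebra of matrices over $A_2$ that are upper triangular modulo $\ep$, divided by the ideal spanned by $\sm{0}{\ep^2}{0}{0}$. This is the generalized matrix algebra used for second-order deformations in Parts I and II. There, $K'$ and $K''$ are cut out by the restrictions to $G_K$ of cochains $a\up1$ and $b\up2$ with the following properties \cite[\S\S2.3, 2.4, 2.6, 4.5]{part2}. We put $d\up1=bc-a\up1$.
\begin{enumerate}[label=(\alph*)]
\item $-da\up1=b\smile c$ and $-db\up2=a\up1\smile b+b\smile d\up1$. Equivalently,
\begin{equation}
\label{eq: eta1}
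\ttmat{\omega(1+\ep a\up1)}{b+\ep b\up2}{\ep\omega c}{1+\ep d\up1}:G\to\GL_2(A_1)
\end{equation}
is a homomorphism.
\item $a\up1|_{\ell_0}$ and $b\up2|_{\ell_0}$ are multiples of $c|_{\ell_0}$.
\item After the lower triangular conjugation that removes $c|_p$, the restriction of the $a\up1$-coordinate to $G_p$ is an unramified homomorphism.
\item \eqref{eq: eta1} is the image under $E_2\to M_2(A_1)$ of a finite-flat $\rho_2:G\to E_2^\times$ with determinant $\omega$.
\end{enumerate}

\begin{lem}
\label{lem: dictionary}
Such cochains exist. For any choice of them, $a\up1=\xi_{11}$ and $b\up2=\xi_{12}$ on $G_K$.
\end{lem}

\begin{proof}
The matrix \eqref{eq: eta1} equals $(1+\ep z)\bro$, where
\begin{equation}
\label{eq: dictionary}
z=\ttmat{a\up1}{b\up2-a\up1b}{c}{-a\up1}.
\end{equation}
Suppose that (a)--(d) hold. Then $z$ is a cocycle by (a), and $z(\phi)=0$ by (b). By (d), $A_1^2$ is a quotient of a sum of copies of the finite-flat module $E_2$, so $[z]\in\cS$. Proposition \ref{prop: Selmer} gives $[z]=[\xi]$. Coboundaries and $b$ vanish on $G_K$, which proves the second claim.

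For existence, choose $z$ in the class $[\xi]$ with $z_{21}=c$, and define the cochains by \eqref{eq: dictionary}. Then (a) is clear and (b) follows from \eqref{eq: xi local}. Property (c) follows from finite-flatness as in the proof of Lemma \ref{lem: flat}(2). For (d), conjugate $\tilde\eta$ so that it lifts $(1+\ep z)\bro$, and take its image in $E_2$.
\end{proof}

In particular, $\alpha$ and $\beta$ are the multipliers in (b), as in Part II.

\begin{prop}
\label{prop: splitting}
Condition (i) of Theorem \ref{thm: intro} always holds. Condition (ii) holds if and only if $\alpha^2+\beta=0$.
\end{prop}

\begin{proof}
The restriction $\xi:G_K\to W$ is a $G$-equivariant homomorphism. The decomposition groups of the primes of $K$ above $\ell$ are the $G$-conjugates of $G_\ell\cap G_K$. By Lemma \ref{lem: dictionary}, such a prime splits in $K'$ (resp.\ $K''$) exactly when $\xi_{11}$ (resp.\ $\xi_{12}$) vanishes on its decomposition group.

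By Lemma \ref{lem: ell1}, $\xi|_{\ell_1}$ is a coboundary. So $\xi$ vanishes on $G_{\ell_1}\cap G_K$ and on all its conjugates, which proves (i).

By \eqref{eq: xi local}, the image of $gG_{\ell_0}g^{-1}$ is spanned by $\bro(g)X\bro(g)^{-1}$. Thus (ii) says that one of these matrices has zero top row. This forces $\det X=-(\alpha^2+\beta)$ to vanish. Conversely, a suitable power $g$ of $\gamma_1$ has $\bro(g)=\sm{1}{-\alpha}{0}{1}$, and then $\bro(g)X\bro(g)^{-1}=\sm{0}{\alpha^2+\beta}{1}{0}$.
\end{proof}

\begin{rem}
Reciprocity gives an independent check of (i). The $2$-cocycle $a\up1\smile b+b\smile d\up1$ defines a class in the Brauer group of $\Z[1/Np]$. It is trivial at $\ell_0$ because $b|_{\ell_0}=0$. At $p$, by (c), it is the cup product of an unramified character with the Kummer class of a unit, so it is trivial there too. Hence its invariant at $\ell_1$ vanishes. That invariant is $\pm2$ times the value at Frobenius of the unramified character $a\up1|_{\ell_1}$.
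\end{rem}

\section{Generators and relations for $R/pR$}
\label{sec: R}

Let $\bR=R/pR$, with maximal ideal $\m$. Let $\rho:G\to E^\times$ now denote the universal representation modulo $p$, where $E=E_N/pE_N$. Every $E$-module of finite cardinality is finite-flat, being a quotient of a sum of copies of some $E/\m^iE$. We will find a quadratic relation in $\bR$ and use $\eta$ to read off its coefficient.

\subsection{Generators}
Put $e_1=(1-\rho(\iota))/2$ and $e_2=1-e_1$. Since $\rho(\iota)^2=1$ and $\det\rho(\iota)=-1$, these are idempotents of trace $1$. The polarized Cayley--Hamilton identity
\[
zw+wz-\tr(z)w-\tr(w)z+\tr(z)\tr(w)-\tr(zw)=0,
\]
with $w=e_i$ and $z\in e_iEe_i$, gives $z=\tr(z)e_i$. So we may write
\[
E=\ttmat{\bR}{B}{C}{\bR},\qquad B=e_1Ee_2,\quad C=e_2Ee_1,
\]
with the usual formulas for products, trace, and determinant. The entries $\rho_{12}(g)$ span $B$, the entries $\rho_{21}(g)$ span $C$, and both vanish at $g=\iota$.

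Since $\eta$ has level $N$, it induces homomorphisms $\bR\to A_1$ and $E\to M_2(A_1)$, both denoted $\pi$. They respect matrix entries because $\eta(\iota)=\sm{-1}{0}{0}{1}$. Reducing $\pi$ modulo $\ep$ shows that $BC\subset\m$, and that $\rho_{11}\equiv\omega$ and $\rho_{22}\equiv1$ modulo $\m$.

\begin{lem}
\label{lem: generators}
We have
\begin{enumerate}
\item $C=\bR\rho_{21}(\gamma_0)$;
\item $B=\bR\rho_{12}(\phi)+\bR\rho_{12}(\gamma_1)$;
\item $\m=(\rho_{11}(g)-1)\bR+BC$, both for $g=\gamma_0$ and for $g=\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
By Nakayama's lemma, it suffices to show that a linear form $f$ on $C/\m C$, on $B/\m B$, or on $\m/(\m^2+BC)$ is zero if it kills the proposed generators.

(1) As $BC\subset\m$, the map $z\mapsto\sm{z_{11}\bmod\m}{0}{f(z_{21})}{z_{22}\bmod\m}$ is an algebra homomorphism $E\to M_2(\F_p)$. So $\sm{\omega}{0}{f\circ\rho_{21}}{1}$ is finite-flat. By Lemma \ref{lem: flat}(1), the cocycle $\omega^{-1}\cdot(f\circ\rho_{21})$ is a coboundary, since it vanishes at $\gamma_0$. A coboundary in $\F_p(\pm1)$ that vanishes at $\iota$ is zero. Hence $f\circ\rho_{21}=0$, and $f=0$.

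(2) In the same way, Lemma \ref{lem: flat}(3) gives $[f\circ\rho_{12}]=i[b_0]+j[b]$ with $i,j\in\F_p$. Evaluating at $\phi$ gives $i=0$ by Lemma \ref{lem: rank}, and evaluating at $\gamma_1$ gives $j=0$. We conclude as in (1).

(3) The form $f$ defines a ring homomorphism $\psi:\bR\to A_1$ with $\psi(t)=f(t)\ep$ for $t\in\m$. Since $\psi(BC)=0$, the map $z\mapsto\psi(z_{11})$ makes $A_1$ an $E$-module. By Lemma \ref{lem: flat}(2), $\psi\circ\rho_{11}=\omega(1+\ep ia_0)$ for some $i\in\F_p$. As $a_0(g)\ne0$, we have $i=0$. The determinant condition gives $\psi\circ\rho_{22}=1$. So $\psi$ maps $\tr\rho(G)$, and hence all of $\bR$, into $\F_p$. Thus $f=0$.
\end{proof}

\subsection{The relations at $\ell_0$}

\begin{prop}
\label{prop: relations}
The space $\m/\m^2$ has dimension $2$, and there is an element $y\in\m$ such that
\[
\pi(y)=\ep,\qquad\m^2=y^2\bR,\qquad(\alpha^2+\beta)y^2\in\m^3.
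\]
\end{prop}

\begin{proof}
By Lemma \ref{lem: generators}(1), $\rho_{21}(\phi)=\lambda\rho_{21}(\gamma_0)$ for some $\lambda\in\bR$. Put
\[
P=\rho(\gamma_0)-1=\ttmat{x}{P_{12}}{P_{21}}{*},\qquad
Q=\rho(\phi)-1-\lambda P=\ttmat{u}{Q_{12}}{0}{*},
\]
and $y=\rho_{12}(\gamma_1)P_{21}$. We have $\pi(P)=\ep X$ and $\eta(\phi)=1$, so $\pi(\lambda)\ep=0$. Hence $\lambda\in\m$ and $\pi(Q)=0$. Also $\pi(y)=\ep$, because $\eta_{12}(\gamma_1)\equiv1\pmod\ep$.

Since $\omega|_{\ell_0}=1$, relation \eqref{eq: US} gives $PQ=QP=P^2=0$. The first column of $PQ$ and the upper left entries of $QP$ and $P^2$ yield
\begin{equation}
\label{eq: four}
ux=0,\qquad uP_{21}=0,\qquad Q_{12}P_{21}=0,\qquad x^2+P_{12}P_{21}=0.
\end{equation}

As $\lambda\in\m$, Lemma \ref{lem: generators}(2) shows that $Q_{12}$ and $\rho_{12}(\gamma_1)$ generate $B$. The third relation in \eqref{eq: four} then gives $BC=y\bR$, and Lemma \ref{lem: generators}(3) gives
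\[
\m=(x,y)=(u,y).
\]
The first two relations say that $u$ kills $x$ and $y$. So $u\m=0$ and $\m^2=y^2\bR$. An element $t\in\m$ with $\pi(t)=i\ep$ is congruent to $iy$ modulo $u\bR+\m^2$. Therefore, for $t,t'\in\m$,
\begin{equation}
\label{eq: product}
\pi(t)=i\ep,\ \ \pi(t')=j\ep\quad\Longrightarrow\quad tt'\equiv ijy^2\pmod{\m^3}.
\end{equation}

Write $P_{12}=s'Q_{12}+s\rho_{12}(\gamma_1)$ with $s,s'\in\bR$. The last relation in \eqref{eq: four} becomes $x^2+sy=0$. From $\pi(P)=\ep X$ and $\pi(Q)=0$ we read off $\pi(x)=\alpha\ep$ and $\pi(s)=\beta\ep$; in particular $s\in\m$. By \eqref{eq: product},
\[
0=x^2+sy\equiv(\alpha^2+\beta)y^2\pmod{\m^3}.
\]

Finally, the diagonal representation $\omega(1+\ep a_0)\oplus(1-\ep a_0)$ over $A_1$ has level $N$. Indeed, $a_0$ is unramified at $p$ and $\ell_1$, and at $\ell_0$ both factors in \eqref{eq: US} are divisible by $\ep$. The resulting map $\bR\to A_1$ sends $(x,y)$ to $(\ep,0)$, whereas $\pi$ sends $(x,y)$ to $(\alpha\ep,\ep)$. So $x$ and $y$ form a basis of $\m/\m^2$.
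\end{proof}

\subsection{Deducing the main theorem}
\label{subsec: deduce}
We need two facts about $\bT$. First, there is a surjection $R\to\bT$ \cite[\S4.1]{WWE5}. Second, under Assumption \ref{assump: main}(1)--(3), a theorem of Ribet \cite[Thm.\ 2.3]{Yoo} provides a weight $2$ newform of level $\Gamma_0(N)$ with residual semisimplification $\omega\oplus1$ and $U_{\ell_0}=U_{\ell_1}=1$, that is, $w_{\ell_0}=w_{\ell_1}=-1$. This newform, the Eisenstein series, and the stabilization with $w_{\ell_1}=-1$ of the cusp form of level $\ell_0$ give three distinct eigensystems of $\bT$. So the free $\Z_p$-module $\bT$ has rank at least $3$.

\begin{thm}
\label{thm: main}
Under Assumption \ref{assump: main}, the following are equivalent:
\begin{enumerate}
\item $\dim_{\F_p}R/pR>3$;
\item $\alpha^2+\beta=0$;
\item conditions (i) and (ii) of Theorem \ref{thm: intro} both hold.
\end{enumerate}
If they fail, then $\dim_{\F_p}R/pR=3$ and $R\to\bT$ is an isomorphism of free $\Z_p$-modules of rank $3$.
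\end{thm}

\begin{proof}
The equivalence of (2) and (3) is Proposition \ref{prop: splitting}. By Proposition \ref{prop: relations}, $\bR/\m^2$ has dimension $3$, so (1) means that $\m^2\ne0$.

If $\alpha^2+\beta=0$, then $\tilde\eta$ has level $N$ by Proposition \ref{prop: lift}. It induces a homomorphism $\bR\to A_2$ lifting $\pi$. This sends $y^2$ to $\ep^2\ne0$, so $\m^2\ne0$.

If $\alpha^2+\beta\ne0$, then Proposition \ref{prop: relations} gives $\m^2=y^2\bR\subset\m^3$. Hence $\m^2=0$ by Nakayama's lemma, and $\dim_{\F_p}R/pR=3$. As $R$ is $p$-adically complete, there is then a surjection of $\Z_p$-modules $\Z_p^3\to R$. The composite $\Z_p^3\to R\to\bT$ is a surjection onto a free module of rank at least $3$, so both maps are isomorphisms.
\end{proof}

\begin{thebibliography}{HPWWE26}

\bibitem[BC09]{BC}
J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

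\bibitem[CE05]{CE}
F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem[CHT08]{CHT}
L.~Clozel, M.~Harris, and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

\bibitem[Deo21]{Deo}
S.~V. Deo, \emph{The Eisenstein ideal of weight $k$ and ranks of Hecke algebras}, arXiv:2106.04551.

\bibitem[FL82]{FL}
J.-M. Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 547--608.

\bibitem[HPWWE26]{HPWW}
C.~Hsu, A.~Pozzi, P.~Wake, and C.~Wang-Erickson, \emph{Eisenstein congruences in tame families and the class group of a metabelian extension}, arXiv:2610.03401.

\bibitem[HR08]{HR}
S.~Hamblen and R.~Ramakrishna, \emph{Deformations of certain reducible Galois representations, II}, Amer. J. Math. \textbf{130} (2008), 913--944.

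\bibitem[HWWE22a]{part1}
C.~Hsu, P.~Wake, and C.~Wang-Erickson, \emph{Explicit non-Gorenstein $R=\bT$ via rank bounds I: Deformation theory}, arXiv:2209.00536.

\bibitem[HWWE22b]{part2}
C.~Hsu, P.~Wake, and C.~Wang-Erickson, \emph{Explicit non-Gorenstein $R=\bT$ via rank bounds II: Computational aspects}, arXiv:2209.00556.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ram99]{Ram}
R.~Ramakrishna, \emph{Lifting Galois representations}, Invent. Math. \textbf{138} (1999), 537--562.

\bibitem[Ray74]{Ray}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[SW97]{SW}
C.~Skinner and A.~Wiles, \emph{Ordinary representations and modular forms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{94} (1997), 10520--10527.

\bibitem[Was97]{Wash}
L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

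\bibitem[WWE19]{WWE4}
P.~Wake and C.~Wang-Erickson, \emph{Deformation conditions for pseudorepresentations}, Forum Math. Sigma \textbf{7} (2019), e20.

\bibitem[WWE20]{WWE3}
P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. \textbf{169} (2020), 31--115.

\bibitem[WWE21]{WWE5}
P.~Wake and C.~Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. \textbf{380} (2021), 107543.

\bibitem[Yoo19]{Yoo}
H.~Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3805--3830.

\end{thebibliography}

\end{document}
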